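# Pure Nash Equilibria: A Short Proof of the Characterization of Hard and Easy Graphical Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Jiang and Safari determined, assuming FPT ≠ W[1], which recursively enumerable classes of bounded-arity colored hypergraphs admit a polynomial-time test for pure Nash equilibria. They are the classes that have bounded treewidth modulo homomorphic equivalence once sinks are repeatedly deleted. The difficult step is to simulate a homomorphism problem by a game on a prescribed hypergraph, in which players of one color share a utility function. We do this with a single 0/1 utility function and a pigeonhole argument, with no analysis of cycles or strongly connected components. This gives a short proof of the full characterization and of its corollary for graphical games.

## 1 Introduction

Games with many players can be analyzed by computer only if they are described compactly. The *graphical games* of Kearns, Littman and Singh [9] achieve this by recording in a graph who affects whom. Gottlob, Greco and Scarcello [6] showed that deciding whether such a game has a pure-strategy Nash equilibrium (PSNE) is NP-complete. They, and later Daskalakis and Papadimitriou [4], gave polynomial-time algorithms for graphs of bounded width.

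Jiang and Safari [8] found the exact boundary for bounded in-degree: what matters is the treewidth left after repeatedly deleting sinks. Their main theorem covers the more general *colored hypergraphical games*, where colors indicate shared utility functions. They prove it by reductions to and from the homomorphism problems classified by Grohe [7]. Further hardness results are due to Thomas and van Leeuwen [13] for the parameter treewidth, and to Lampis and Lu [10] for vertex cover. The latter also refute an algorithmic claim of [13]. These later reductions choose their own graphs, so they do not apply to an arbitrary prescribed class. We know of no proof of the characterization other than the original one.

Most of that proof concerns hardness. Players try to spell out a homomorphism and resort to *failure actions* when they cannot. Failure must then destroy every equilibrium. For graphical games, [8] arranges this by placing a Matching Pennies game on a cycle in each terminal strongly connected component. Colors forbid such player-specific utilities, so a second construction is developed in three stages: cycles, strongly connected digraphs, and digraphs without sinks. For $n$ players, its final form has $2n+1$ failure actions, arranged as a cycle with a tail. The analysis finds the earliest failing nontrivial component, bounds the actions upstream of it, and extracts a cycle of "active" arcs.

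We show that none of this structure is needed. Our contributions are as follows.

1. We give one reduction for all hypergraphs, whatever their colors and whether or not they have sinks (Lemma 7). Its analysis rests on the fact that $n$ players cannot play $n+1$ different numbers.
2. We deduce the full theorem of [8] and its corollary for graphical games. In doing so we repair a small computability gap in the passage from a class to its reduced class.

Failure actions, and the rule of answering with one more than the neighbors' maximum, come from [8]. Lemma 22 there uses the rule modulo $n+1$ on strongly connected digraphs. Sink removal and the tractability direction also follow [8]. Our new observation is that the rule can be set up so that the numbers played in an equilibrium form an initial segment of the positive integers. The top number is then never played, whatever the shape of the graph.

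Like [8], we use the classification of homomorphism problems (Theorem 2), and it is the only outside result in our main argument. For completeness, Appendix A derives it from the Excluded Grid Theorem and the W[1]-completeness of Clique.

## 2 Preliminaries

### 2.1 Graphical and Colored Hypergraphical Games

Write $[n]=\{1,\dots,n\}$. A *colored hypergraph* $H$ has a finite vertex set $V(H)$ and finitely many *edges*. Each edge is a tuple of vertices together with a color, and the color determines the length (*arity*) of the tuple. We write $E_c(H)$ for the possibly empty set of tuples of color $c$. A tuple may occur with several colors, so these objects are the relational structures of [7].

Let $\Sigma$ be the class of colored hypergraphs in which each vertex $v$ is the first entry of exactly one edge
$$e_v=(v,v_1,\dots,v_r).$$
The vertices $v_1,\dots,v_r$ are the *neighbors* of $v$, and they differ from $v$.¹

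A *colored hypergraphical game* on $G\in\Sigma$ consists of a finite nonempty action set $A$ and a table $U_c:A^{r+1}\to\mathbb R$ for each color $c$ of $G$, where $r+1$ is the arity of $c$. The players are the vertices. Under an action profile $s$, player $v$ receives $U_c(s_v,s_{v_1},\dots,s_{v_r})$, where $c$ is the color of $e_v$.

In a *graphical game* on a loopless digraph $D$, each player has her own action set. She also has her own utility table, indexed by her action and those of her in-neighbors. Let $\mathcal H(D)\in\Sigma$ be the hypergraph in which $e_v$ lists $v$ and then its in-neighbors in increasing order, and has color $v$.

¹ This convention is implicit in [8], and it is necessary. Otherwise, making each vertex of an acyclic digraph its own neighbor would leave no sinks, although an equilibrium would always exist.

### 2.2 Best Response and Pure Nash Equilibrium

An action is a *best response* if it maximizes the player's utility given her neighbors' actions. A *PSNE* is a profile in which everyone plays a best response. The problems PURE-CHG$(\mathcal C,-)$ and PURE-GG$(\mathcal C,-)$ ask whether a colored hypergraphical game, respectively a graphical game, on a member of $\mathcal C$ has a PSNE. Throughout, membership in the class is promised and need not be tested.

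### 2.3 Treewidth and Homomorphism

A *tree decomposition* of a graph is a tree whose nodes carry vertex sets, called bags. Adjacent vertices must share a bag, and the bags containing any one vertex must form a nonempty subtree. The *treewidth* $\operatorname{tw}$ is the least possible maximum bag size, minus one. For a digraph we ignore directions. For a colored hypergraph we use the *primal graph*, which joins vertices that share an edge.

A *homomorphism* from $G$ to $H$ is a map $V(G)\to V(H)$ sending $E_c(G)$ into $E_c(H)$ for every $c$. We write $G\to H$ if one exists. Call $G$ and $G'$ *equivalent* if $G\to G'$ and $G'\to G$. The *modulo-treewidth* $\operatorname{mtw}(G)$ is the least treewidth of a hypergraph equivalent to $G$.

A *core* of $G$ is an induced subhypergraph $K$ with as few vertices as possible subject to $G\to K$. It is equivalent to $G$. The next fact is standard [3, 7].

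**Lemma 1.** *If $K$ is a core of $G$, then every homomorphism $K\to K$ is a permutation, and $\operatorname{mtw}(G)=\operatorname{tw}(K)$. In particular, $\operatorname{mtw}$ is computable.*

*Proof.* A non-surjective homomorphism $K\to K$ would contradict minimality. If $G'$ is equivalent to $G$, there are homomorphisms $K\to G'\to K$. Their composition is a permutation, so the first is injective. Hence $\operatorname{tw}(K)\le\operatorname{tw}(G')$. ∎

### 2.4 Complexity of Homomorphism Problems

The problem HOM$(\mathcal D,-)$ asks whether $R\to H$, given $R\in\mathcal D$ and an arbitrary $H$. The prefix "p-" denotes parameterization by the size of $R$ or, for games, by the size of the underlying digraph or hypergraph. A problem is *fixed-parameter tractable* (in FPT) if instances of size $N$ and parameter $k$ can be solved in time $f(k)N^{O(1)}$ with $f$ computable.

**Theorem 2** (Dalmau, Kolaitis and Vardi [3]; Grohe [7]). *Let $\mathcal D$ be a recursively enumerable class of colored hypergraphs of bounded arity.*

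*(a) If $\mathcal D$ has bounded modulo-treewidth, then HOM$(\mathcal D,-)$ is solvable in polynomial time.*

*(b) Otherwise p-HOM$(\mathcal D,-)$ is not in FPT, unless FPT = W[1].*

## 3 Main Result

### 3.1 Hypergraphs with sinks

A *sink* of $G\in\Sigma$ is a vertex that is nobody's neighbor. Deleting a sink $v$ together with $e_v$ leaves a member of $\Sigma$. The *reduced hypergraph* $\operatorname{red}(G)$, which may be empty, is obtained by doing this until no sink remains. The order is immaterial, because a sink stays a sink. Reduced digraphs are defined in the same way, and $\operatorname{red}(\mathcal C)=\{\operatorname{red}(G):G\in\mathcal C\}$.

Thus $\operatorname{red}(G)$ contains all neighbors of its vertices, and each of its vertices is a neighbor of another of its vertices.

**Lemma 3.** *A game on $G$ has a PSNE if and only if the players of $\operatorname{red}(G)$ can be assigned actions so that each of them plays a best response.*

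*Proof.* A PSNE restricts to such an assignment. Conversely, given such an assignment, restore the deleted players in reverse order of deletion. When $v$ is restored, all her neighbors have actions, so we can give her a best response. She is not a neighbor of anyone already present, so the earlier choices remain best responses. ∎

### 3.2 Main Theorems

**Theorem 4** (Jiang and Safari [8, Theorem 14]). *Suppose FPT ≠ W[1], and let $\mathcal C\subseteq\Sigma$ be recursively enumerable and of bounded arity. These conditions are equivalent:*

1. *PURE-CHG$(\mathcal C,-)$ is solvable in polynomial time;*
2. *p-PURE-CHG$(\mathcal C,-)$ is in FPT;*
3. *$\operatorname{red}(\mathcal C)$ has bounded modulo-treewidth.*

Condition 1 clearly implies condition 2. We prove $3\Rightarrow1$ in Section 3.3 and $2\Rightarrow3$ in Section 3.4. First we derive the consequence for graphical games.

**Corollary 5** ([8, Corollary 17]). *Suppose FPT ≠ W[1], and let $\mathcal C$ be a recursively enumerable class of digraphs of in-degree at most a constant $\Delta$. These conditions are equivalent:*

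1. *PURE-GG$(\mathcal C,-)$ is solvable in polynomial time;*
2. *p-PURE-GG$(\mathcal C,-)$ is in FPT;*
3. *$\operatorname{red}(\mathcal C)$ has bounded treewidth.*

*Proof.* A game on $\mathcal H(D)$ is a graphical game on $D$. Conversely, a graphical game on $D$ becomes a game on $\mathcal H(D)$ once we duplicate actions to equalize the action sets. This takes polynomial time and does not affect the existence of a PSNE. Also $\operatorname{red}(\mathcal H(D))=\mathcal H(\operatorname{red}(D))$. By Theorem 4, it suffices to show that every $D$ of in-degree at most $\Delta$ satisfies
$$\operatorname{tw}(D)\le\operatorname{mtw}(\mathcal H(D))\le(\Delta+1)(\operatorname{tw}(D)+1).$$

The edges of $\mathcal H(D)$ have distinct colors, so its only homomorphism to itself is the identity. It is therefore its own core, and $\operatorname{mtw}(\mathcal H(D))=\operatorname{tw}(\mathcal H(D))\ge\operatorname{tw}(D)$.

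For the upper bound we argue as in [4]. Take an optimal tree decomposition of $D$ and add to each bag the in-neighbors of its members. Each $e_v$ now lies in a bag. The subtree of a vertex $u$ grows by the old subtrees of its out-neighbors. Each of these meets the old subtree of $u$, so the result is connected. ∎

Undirected graphs are the special case in which all arcs go both ways. There the only sinks are isolated vertices, so condition 3 says that $\mathcal C$ has bounded treewidth.

### 3.3 Proof of Tractability Result

We use the familiar description of equilibria by constraints [6, 8].

**Lemma 6.** *From a game on $G\in\Sigma$ one can compute in polynomial time a colored hypergraph $B$ such that the game has a PSNE if and only if $\operatorname{red}(G)\to B$.*

*Proof.* Let $V(B)$ be the action set. Put $(a_0,\dots,a_r)$ in $E_c(B)$ when $a_0$ maximizes $U_c(\cdot,a_1,\dots,a_r)$. The homomorphisms $\operatorname{red}(G)\to B$ are exactly the assignments in Lemma 3. ∎

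The class $\operatorname{red}(\mathcal C)$ is recursively enumerable and has bounded arity. So Lemma 6 and Theorem 2(a) give $3\Rightarrow1$.

### 3.4 Proof of Hardness Result

Each player will have two ways to win. She can form an edge of the target hypergraph with her neighbors, or she can play one more than the largest number they play.

**Lemma 7.** *Let $G\in\Sigma$ have $n$ vertices, and let $H$ be any colored hypergraph. There is a game $\Gamma(G,H)$ on $G$, with $|V(H)|+n+1$ actions, that has a PSNE if and only if $\operatorname{red}(G)\to H$. For bounded arity it can be constructed in polynomial time.*

*Proof.* The actions are the vertices of $H$ and, disjoint from them, the *numbers* $1,\dots,n+1$. For actions $a_1,\dots,a_r$, define the number
$$\operatorname{next}(a_1,\dots,a_r)=1+\max\bigl(\{a_1,\dots,a_r\}\cap[n]\bigr),\qquad\text{where }\max\emptyset=0.$$
For each color $c$ of $G$, set
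$$U_c(a_0,a_1,\dots,a_r)=
\begin{cases}
1&\text{if }(a_0,\dots,a_r)\in E_c(H)\ \text{ or }\ a_0=\operatorname{next}(a_1,\dots,a_r),\\
0&\text{otherwise.}
\end{cases}$$
If all arities are at most $d$, there are at most $n$ tables, each with at most $(|V(H)|+n+1)^d$ entries. Write $R=\operatorname{red}(G)$.

**If.** When the players of $R$ follow a homomorphism $R\to H$, each receives the maximum utility 1. By Lemma 3 there is a PSNE.

**Only if.** Let $s$ be a PSNE. A player can always secure utility 1 by playing $\operatorname{next}$, so everyone receives 1. Edges of $H$ contain no numbers. Hence, for every edge $e_v=(v,v_1,\dots,v_r)$,
$$\text{if some member of }e_v\text{ plays a number, then }s_v=\operatorname{next}(s_{v_1},\dots,s_{v_r}).\tag{$*$}$$

*Nobody plays $n+1$.* By $(*)$, whoever plays a number $k>1$ has a neighbor playing $k-1$. If $n+1$ were played, all of $1,\dots,n+1$ would be played. But there are only $n$ players.

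*Nobody in $R$ plays a number.* Otherwise let $u\in V(R)$ play the largest number $k$ played in $R$. We have just seen that $k\le n$. Since $R$ has no sink, $u$ is a neighbor of some $v\in V(R)$. By $(*)$, $v$ plays a number greater than $k$, a contradiction.

So every player of $R$ earns her 1 through an edge of $H$ of her color. That is, $s$ restricts to a homomorphism $R\to H$. ∎

*Proof of $2\Rightarrow3$ in Theorem 4.* Suppose $\operatorname{red}(\mathcal C)$ has unbounded modulo-treewidth. Fix an enumeration of $\mathcal C$, and let $G_k$ be its first member with $\operatorname{mtw}(\operatorname{red}(G_k))\ge k$. By Lemma 1, the map $k\mapsto G_k$ is computable. The class
$$\mathcal D=\{\operatorname{red}(G_k):k\ge1\}$$
is recursively enumerable, of bounded arity and of unbounded modulo-treewidth. By Theorem 2(b), p-HOM$(\mathcal D,-)$ is not in FPT.

Let $(R,H)$ be an instance of this problem, and put $t=|V(R)|$. Since $\operatorname{red}(G_k)$ has more than $k$ vertices, $R=\operatorname{red}(G_k)$ for some $k\le t$. Compute $G_1,\dots,G_t$, find such a $k$, and output $\Gamma(G_k,H)$. The search time and the size of $G_k$ are bounded by a computable function of $t$. By Lemma 7 this is a fixed-parameter reduction to p-PURE-CHG$(\mathcal C,-)$, which is therefore not in FPT. ∎

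This completes the proof of Theorem 4.

*Remark.* Lemma 13 of [8] instead searches $\mathcal C$ for a preimage of an arbitrary $R\in\operatorname{red}(\mathcal C)$. That search halts, but a computable bound on its time in terms of the size of $R$ would make $\operatorname{red}(\mathcal C)$ decidable, which it need not be. This is our only reason for passing to $\mathcal D$.

## 4 Discussion and Future Work

Lemma 7 uses the absence of sinks once, to pass from $u$ to $v$. Colors cause no difficulty because $\operatorname{next}$ does not depend on the player.

The number of additional actions cannot be bounded by a constant. Take a directed cycle of length $m!$ with a single color, where $m\ge2$, and any game on it with at most $m$ actions. A function choosing a best response to each action has a periodic orbit of length at most $m$. That length divides $m!$, so repeating the orbit around the cycle gives a PSNE. Thus more than $m$ actions are needed even when $H$ is a single vertex without edges. We leave open how far the $n+1$ additional actions can be reduced.

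When $G$ has no sinks, Lemmas 6 and 7 both identify equilibria with homomorphisms one for one. The counting classification of Dalmau and Jonsson [2] therefore transfers to classes without sinks. Deleting a sink can change the number of equilibria, so counting in general requires a further argument.

## Appendix A: Proof of Theorem 2

This theorem is quoted without proof in [8], and nothing in this appendix is new. Part (a) is the consistency algorithm of [3]. Part (b) is Grohe's reduction [7], presented through overlapping connected sets in the spirit of [1, 11].

**Part (a).** Let $w$ bound the modulo-treewidth of $\mathcal D$, and let $(R,H)$ be an instance. Start with the family of all homomorphisms to $H$ from induced subhypergraphs of $R$ with at most $w+1$ vertices. Repeatedly discard a map if

- one of its restrictions has been discarded, or
- its domain has at most $w$ vertices and, for some further vertex, no extension to that vertex remains.

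Accept if some map survives. This takes polynomial time.

If $R\to H$, the restrictions of a homomorphism all survive. Conversely, suppose some map survives. Take a core $K$ of $R$ and, by Lemma 1, a rooted tree decomposition of $K$ with bags of size at most $w+1$. Working down from the root, choose a surviving map on each bag. To do so, restrict the parent's map to the common vertices (use the empty map at the root) and extend it one vertex at a time.

These maps agree on overlaps, because the bags containing a vertex form a subtree. Each edge of $K$ is a clique of the primal graph and so lies in a bag. Hence the maps combine to a homomorphism, and $R\to K\to H$.

**Part (b).** We use two classical results.

- Deciding whether a graph $F$ has a clique of size $k$ is W[1]-complete with parameter $k$ [5].
- For each $k$, every graph of sufficiently large treewidth has the $k\times k$ grid as a minor [12].

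Given $(F,k)$, enumerate $\mathcal D$ until reaching some $R$ whose core $K$ has this minor in its primal graph. The search halts by Lemma 1, and its time is a computable function of $k$. Let $X_{ij}$, for $i,j\in[k]$, be the branch sets of the minor, and put
$$Y_i=\bigcup_{j\in[k]}(X_{ij}\cup X_{ji}),\qquad I(v)=\{i:v\in Y_i\}.$$
Each $Y_i$ is connected, every two of them meet, and $|I(v)|\le2$ for all $v\in V(K)$.

Define $H$ as follows. Its vertices are the pairs $(v,\varphi)$, where $v\in V(K)$ and $\varphi:I(v)\to V(F)$ sends distinct indices to adjacent vertices. A tuple $((v_0,\varphi_0),\dots,(v_r,\varphi_r))$ belongs to $E_c(H)$ if $(v_0,\dots,v_r)\in E_c(K)$ and any two of its maps agree on their common domain. If $d$ bounds the arity, each edge of $K$ yields at most $|V(F)|^{2d}$ edges of $H$. So the construction takes fixed-parameter time.

A clique $x_1,\dots,x_k$ of $F$ gives a homomorphism $K\to H$: send $v$ to $(v,\varphi)$ with $\varphi(i)=x_i$.

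Conversely, let $h:K\to H$ be a homomorphism. Its first coordinate is a homomorphism $\sigma:K\to K$, hence a permutation by Lemma 1. The inverse of $\sigma$ is a power of $\sigma$, so it is also a homomorphism. Replacing $h$ by $h\circ\sigma^{-1}$, we may assume $h(v)=(v,\varphi_v)$. Since $Y_i$ is connected, $\varphi_v(i)$ takes a single value $x_i$ for all $v\in Y_i$. For $i\ne j$, a vertex of $Y_i\cap Y_j$ shows that $x_i$ and $x_j$ are adjacent.

Thus $F$ has a clique of size $k$ exactly when $K\to H$, that is, exactly when $R\to H$. Hence p-HOM$(\mathcal D,-)$ is W[1]-hard. ∎
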